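\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The dimension and the order of the translation planes
containing a given linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conant, Freitag, Mubayi and Terry recently proved that every linear space with $n$
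points embeds in a finite translation plane, of order doubly exponential in $n^2$.
The least possible order of a containing plane, asked for by Evans in 1960, is unknown.
We show that no polynomial bound can be obtained from translation planes or their duals.
More precisely, for large $n$:
$(i)$~some linear space with $n$ points embeds in no translation plane or dual
translation plane of dimension less than $\sqrt n/21$ over any field, hence in none of
order less than $2^{\sqrt n/21}$;
$(ii)$~for translation nets the order of magnitude $\sqrt n$ of the dimension is exact;
$(iii)$~the translation nets of dimension $d$ contain all finite linear spaces with lines
of size at most $k$ if and only if $k\le d+1$;
$(iv)$~already for lines of size at most three, semifield planes require order greater
than $2^{n^{2/3}/7}$, and Kantor--Williams planes order greater than $n^{n/81}$.
Evans's problem for arbitrary planes remains open.
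\end{abstract}

\section{Introduction}

A \textit{linear space} consists of a set of points and a family of subsets of size at
least two, called lines, such that any two distinct points lie on exactly one line.
Evans~\cite{Ev} and Erd\H{o}s~\cite{Er} asked whether every finite partial plane, or
equivalently every finite linear space, embeds in a finite projective plane.
Kalhoff~\cite{Ka} obtained an embedding in a possibly infinite semifield plane.
Moorhouse and Williford~\cite{MW} obtained one in a finite translation net, and
conjectured that a finite translation plane can always be used.
Their conjecture has just been proved by Conant, Freitag, Mubayi and Terry~\cite{CFMT}:
a linear space with $n$ points embeds in a plane of order at most
\begin{equation}\label{eq:upper}
2^{3^{n^2-1}}
\end{equation}
over one of the semifields of Kantor and Williams~\cite{KW}.

Evans also asked for the least possible order, and this problem is raised again in
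\cite{CFMT}, after Corollary~3.2. We know of no earlier lower bound growing faster than
linearly in $n$, even when the plane is required to be a translation plane.
The closest negative results concern particular families. For every $d$ there is a finite
partial plane that embeds in no Andr\'e net of dimension at most $d$ over its
kernel~\cite{MW}, and there is one that embeds in no ordinary Hughes plane~\cite{CM}.

We prove that in the class of translation planes and their duals the order cannot be
polynomial in $n$. The obstruction is the dimension over the kernel, and it is
independent of the field.
In Section~\ref{s:dim} we show that dimension $\sqrt n/21$ may be necessary, and that for
translation nets a dimension smaller than $\sqrt{2n}$ is always sufficient.
In Section~\ref{s:lines} we find the exact dimension that is needed for nets in terms of
the size of the lines. Both results extend the theorem of \cite{MW} on Andr\'e nets to
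all translation nets.
In Section~\ref{s:semi} we obtain stronger bounds for semifield planes, and for the
planes used in \cite{CFMT}.

These results do not settle Evans's problem in full. We obtain no new lower bound for
arbitrary projective planes, and we do not improve \eqref{eq:upper}.

The lower bounds rest on counting zero patterns of polynomials, after R\'onyai, Babai and
Ganapathy~\cite{RBG}. Nelson~\cite{Ne} showed that such a count can be made over all
fields at once. Arguments of this kind have been used to bound the dimension of
representations of graphs, see Pudl\'ak and R\"odl~\cite{PR} and Golovnev, Regev and
Weinstein~\cite{GRW}.

\section{Preliminaries and notation}\label{s:pre}

All fields are commutative, all linear spaces are finite and have at least two points,
and $\log$ denotes the logarithm to base $2$.
A family of subsets of a set $P$, each of size at least two and pairwise sharing at most
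one point, is completed to a linear space on $P$ by adding every uncovered pair as a line.
We call this the linear space \textit{determined} by the family.

An \textit{embedding} of a linear space in an incidence structure is a map $\varphi$,
injective from points to points and from lines to lines, such that $p\in\ell$ if and only
if $\varphi(p)$ is incident with $\varphi(\ell)$. In the structures considered here two
points lie on at most one line, so it is enough to require that incidence be preserved.
Indeed, suppose that $p\notin\ell$, and let $\ell'$ join $p$ to a point of $\ell$.
If $\varphi(p)$ were on $\varphi(\ell)$, then $\varphi(\ell)$ and $\varphi(\ell')$ would
share two points.

\subsection{Translation nets}

Let $K$ be a field and $d\ge1$. A \textit{partial spread} of $K^{2d}$ is a set $\cF$ of
$d$-dimensional subspaces, the \textit{components}, any two of which meet trivially.
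The vectors of $K^{2d}$ and the cosets of the components are the points and the lines of
a \textit{translation net} $\cN$ of \textit{dimension} $d$ over $K$. Its \textit{order}
is $|K|^d$. The \textit{projective closure} $\overline{\cN}$ has one further point for
each component, incident with all cosets of that component, and one further line
$\ell_\infty$, incident with precisely these points at infinity.

If the components cover $K^{2d}$, then $\cF$ is a \textit{spread} and $\overline{\cN}$ is
a \textit{translation plane}. By Andr\'e's theorem~\cite{An}, every finite translation
plane is of this form, and $K$ may be taken to be its kernel.
The next lemma uses the representation of Bruck and Bose~\cite{BB}.

\begin{lemma}\label{l:rank}
Suppose that a linear space $(P,\cL)$ embeds in $\overline{\cN}$ or in its dual, where
$\cN$ is a translation net of dimension $d$. Then there are a field $K$ and vectors
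$a_p,h_\ell\in K^{2d+1}$, for $p\in P$ and $\ell\in\cL$, such that
\[
a_p\cdot h_\ell=0\quad\Longleftrightarrow\quad p\in\ell .
\]
\end{lemma}

\begin{proof}
Let $K_0$ be the field of $\cN$. For $u\in K_0^{2d}$ and a component $W$, represent the
affine point $u$ by $\la(1,u)\ra$, the point at infinity of $W$ by $\{0\}\times W$, the
line $u+W$ by $\la(1,u)\ra+(\{0\}\times W)$, and $\ell_\infty$ by $\{0\}\times K_0^{2d}$.
A point is incident with a line if and only if the first of the corresponding subspaces
of $K_0^{2d+1}$ is contained in the second. This remains true after extending the scalars
to an infinite field $K$.

Consider finitely many points and lines, with subspaces $A_i$ and $B_j$ of $K^{2d+1}$.
A vector space over $K$ is not a finite union of proper subspaces. So there is
$a_i\in A_i$ lying outside every $B_j$ that does not contain $A_i$. For the same reason
there is $h_j\in B_j^\perp$ with $a_i\cdot h_j\ne0$ whenever $a_i\notin B_j$.
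Then $a_i\cdot h_j=0$ if and only if $A_i\subseteq B_j$.
Since the dot product is symmetric, this proves the assertion for the dual as well.
\end{proof}

\subsection{Supports of systems of polynomials}

Let $f_1,\ldots,f_m\in\Z[X_1,\ldots,X_v]$. A set $S\subseteq\{1,\ldots,m\}$ is a
\textit{support} of this system if
\[
S=\{i\colon f_i(a)\ne0\}
\]
for some field $K$ and some $a\in K^v$. The field may depend on $S$.
The following is a variant of the bounds in \cite{RBG,Ne}, and we include its proof.

\begin{lemma}\label{l:supports}
Suppose that each $f_i$ has degree at most $\delta$, and that the absolute values of its
coefficients add up to at most $c$, where $c\ge1$. Then the number of supports is at most
\[
\binom{m\delta+v}{v}(1+m\log c)\le(m\delta+1)^v(1+m\log c).
\]
\end{lemma}

\begin{proof}
List the supports as $S_1,\ldots,S_t$ in order of non-increasing size, and let $a_j$ be a
point realizing $S_j$. Put $g_j=\prod_{i\in S_j}f_i$. Then $g_j(a_j)\neq0$. If $i<j$,
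then $S_i\not\subseteq S_j$, so $g_i(a_j)=0$. It follows that the groups
\[
\Lambda_0=\{0\},\qquad \Lambda_j=\Z g_1+\cdots+\Z g_j\quad(1\le j\le t)
\]
form a strictly increasing chain.

Identify each polynomial of degree at most $m\delta$ with its coefficient vector in
$\Z^R$, where $R=\binom{m\delta+v}{v}\le(m\delta+1)^v$. Every $g_j$ has Euclidean length
at most $c^m$. Let $V_j$ be the covolume of $\Lambda_j$ in its real span, with $V_0=1$.
As $V_j^2$ is the Gram determinant of independent integer vectors, $V_j\ge1$.

If $\Lambda_j$ and $\Lambda_{j-1}$ have the same rank, then $V_j\le V_{j-1}/2$.
Otherwise $\Lambda_j=\Lambda_{j-1}\oplus\Z g_j$, and $V_j\le c^mV_{j-1}$.
The second case occurs $r\le R$ times. Hence $1\le V_t\le c^{mr}2^{r-t}$, that is,
$t\le r(1+m\log c)$.
\end{proof}

\section{The dimension in terms of the number of points}\label{s:dim}

\subsection{The lower bound}

The examples are obtained by deleting flags from a finite projective plane. Restricting
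the count to the flags of this plane is what avoids the loss of a logarithmic factor.

\begin{theorem}\label{t:lower}
For every sufficiently large $n$ there is a linear space $\cS_n$ with $n$ points having
the following property. If $\cN$ is a translation net of dimension $d$ over any field,
and $\cS_n$ embeds in $\overline{\cN}$ or in its dual, then
\[
d\ge\frac{\sqrt n}{21}.
\]
\end{theorem}

\begin{proof}
Let $s$ be the largest prime such that $n_0=s^2+s+1\le n$. By the prime number theorem,
$s=(1-o(1))\sqrt n$. Let $I$ be the set of the $m=n_0(s+1)$ flags of $\PG(2,s)$, and put
$\rho=\lfloor(s+1)/10\rfloor$. Consider the polynomials
\begin{equation}\label{eq:bilinear}
f_{p,\ell}=\sum_{i=1}^{\rho}X_{p,i}Y_{\ell,i},\qquad (p,\ell)\in I .
\end{equation}
They have degree two and involve $v=2n_0\rho\le m/5$ variables.
From $\binom{2m+v}{v}(1/11)^v(10/11)^{2m}\le1$ one gets
\[
\binom{2m+v}{v}\le\left(11^{1/5}\cdot\frac{121}{100}\right)^m<1.96^m .
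\]
By Lemma~\ref{l:supports}, the system \eqref{eq:bilinear} has at most
$1.96^m(1+m\log\rho)=o(2^m)$ supports.

For $S\subseteq I$ and a line $\ell$ of $\PG(2,s)$, define
\[
\ell_S=\{p\in\ell\colon (p,\ell)\notin S\}.
\]
The proportion of the sets $S$ for which some $\ell_S$ has fewer than two points is at
most $n_0(s+2)2^{-(s+1)}=o(1)$. So, for large $n$, we can choose an $S$ that is not a
support and satisfies $|\ell_S|\ge2$ for all $\ell$. Add $n-n_0$ new points to those of
$\PG(2,s)$, and let $\cS_n$ be the linear space determined by the sets $\ell_S$.

Suppose that $\cS_n$ embeds as in the statement and that $2d+1\le\rho$. Take the vectors
of Lemma~\ref{l:rank} and append zeros to give them length $\rho$. Substitute $a_p$ for
$(X_{p,i})_i$ and $h_{\ell_S}$ for $(Y_{\ell,i})_i$. Then $f_{p,\ell}$ takes a nonzero
value if and only if $p\notin\ell_S$, that is, if and only if $(p,\ell)\in S$. So $S$ is
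a support, a contradiction.

Therefore $2d+1>(s+1)/10$, and $d>(s-9)/20\ge\sqrt n/21$ for large $n$.
\end{proof}

\begin{corollary}\label{c:order}
Let $n$ be sufficiently large. If $\cS_n$ embeds in a finite translation plane with
kernel $\F_q$, or in its dual, then the order of the plane is at least
\[
q^{\sqrt n/21}\ge2^{\sqrt n/21}.
\]
In particular, the order in the embedding theorem conjectured in \cite{MW} and proved in
\cite{CFMT} cannot be bounded by a polynomial in the number of points.
\end{corollary}

\begin{remark}
A family of planes can be very large and still omit a fixed linear space. K\"olsch,
Santonastaso and Zhou~\cite{KSZ} construct superpolynomially many semifield planes of odd
order, by means of a tower of fields as in \cite{KW}. Their semifields are
two-dimensional over a nucleus, so each of these planes or its dual comes from a spread
with $d=2$. By Theorem~\ref{t:lower}, a single linear space embeds in none of them.
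\end{remark}

\subsection{A matching construction for nets}

We first reduce the problem to finding small subspaces that meet trivially, in an ambient
space of arbitrary dimension.

\begin{lemma}\label{l:projection}
Let $(P,\cL)$ be a linear space with $n$ points, $1\le d\le n$, and let $E$ be a
finite-dimensional vector space over a field $K$ with $|K|\ge n^5$. Let $v_p$, $p\in P$,
be distinct vectors of $E$. Suppose that the subspaces
\[
D_\ell=\la v_p-v_{p'}\colon p,p'\in\ell\ra,\qquad \ell\in\cL,
\]
have dimension at most $d$ and pairwise meet trivially. Then $(P,\cL)$ embeds in a
translation net of dimension $d$ over $K$.
\end{lemma}

\begin{proof}
The case of a single line is clear, so let $t=|\cL|\ge2$. Enlarge $E$, and adjoin new
independent vectors to each $D_\ell$, so as to obtain subspaces $D'_\ell\supseteq D_\ell$
of dimension exactly $d$ that still pairwise meet trivially.

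Let $\pi\colon E\to K^{2d}$ be a linear map. For $\ell\ne\ell'$, the determinant of the
restriction of $\pi$ to $D'_\ell\oplus D'_{\ell'}$ is a nonzero polynomial of degree $2d$
in the entries of $\pi$. The product of these polynomials over all unordered pairs has
degree $dt(t-1)<n^5\le|K|$, so some $\pi$ makes all of them nonzero. For this $\pi$, the
subspaces $W_\ell=\pi(D'_\ell)$ are distinct components of a partial spread, and $\pi$ is
injective on each $D'_\ell$.

The vectors $\pi(v_p)$ are distinct, because any two points lie on a line. Those with
$p\in\ell$ lie in one coset of $W_\ell$, and distinct lines give distinct cosets. This is
the required embedding.
\end{proof}

\begin{theorem}\label{t:upper}
Every linear space with $n$ points embeds in a translation net of dimension
$\lceil\sqrt{2n}\,\rceil-1$ over any field $K$ with $|K|\ge n^5$.
\end{theorem}

\begin{proof}
Put $r=\lceil\sqrt{2n}\,\rceil$, and call a line \textit{long} if it has more than $r$
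points. The union of $r$ long lines would contain at least
\[
\sum_{i=0}^{r-1}(r+1-i)=\frac{r(r+3)}2>n
\]
points. So there are at most $r-1$ long lines, and each of them has at most $r-2$ points
on other long lines.

Partition the points into \textit{cells}, as follows. For each long line, those of its
points that lie on no other long line form a cell. Each remaining point is a cell by
itself. Let $E=\bigoplus_CE_C$, where $C$ runs over the cells and $E_C$ is a copy of
$K^2$. Choose distinct elements $t_p\in K$, and for $p\in C$ define
\[
v_p=(1,t_p)\in E_C .
\]
The sum of the first coordinates is a linear form $\varepsilon$ on $E$ with
$\varepsilon(v_p)=1$ for every $p$.

For a line $\ell$, let $U_\ell=\la v_p\colon p\in\ell\ra$. This is the direct sum of the
subspaces $U_{\ell,C}=\la v_p\colon p\in\ell\cap C\ra$. We have $\dim U_\ell\le r$: this
is clear if $\ell$ is not long, while a long line consists of one cell and at most $r-2$
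further points. Since $D_\ell\subseteq U_\ell\cap\ker\varepsilon$, it follows that
$\dim D_\ell\le r-1$.

Let $\ell\ne\ell'$, and let $C$ be a cell. If both lines meet $C$ in at most one point,
then $U_{\ell,C}\cap U_{\ell',C}$ is nonzero only if they meet $C$ in the same point,
because the vectors $v_p$ are pairwise independent. If one of them, say $\ell$, meets $C$
in at least two points, then $C\subseteq\ell$, and $\ell'\cap C\subseteq\ell\cap\ell'$.
Hence $U_\ell\cap U_{\ell'}$ is $\la v_p\ra$ if the lines meet in a point $p$, and is
zero otherwise. As $\varepsilon(v_p)=1$, we get $D_\ell\cap D_{\ell'}=\{0\}$.
The assertion follows from Lemma~\ref{l:projection}.
\end{proof}

\begin{corollary}\label{c:nets}
Let $d(n)$, respectively $N(n)$, be the least integer such that every linear space with
$n$ points embeds in a finite translation net of dimension at most $d(n)$, respectively of
order at most $N(n)$. For large $n$,
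\[
\frac{\sqrt n}{21}\le d(n)<\sqrt{2n},\qquad
2^{\sqrt n/21}\le N(n)\le(2n^5)^{\sqrt{2n}} .
\]
In particular, $d(n)=\Theta(\sqrt n)$ and $\log N(n)=n^{1/2+o(1)}$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{t:lower}, and Theorem~\ref{t:upper} with $|K|$ a power of $2$ between
$n^5$ and $2n^5$.
\end{proof}

\begin{remark}\label{r:infinite}
Over an infinite field $K$, a standard transfinite argument extends any finite partial
spread of $K^{2d}$ to a spread. Well-order the nonzero vectors in order type $|K|$. When
an uncovered vector $u$ is reached, fewer than $|K|$ components $W$ have been chosen.
Start from $U=\la u\ra$ and, while $\dim U<d$, adjoin a vector outside all the proper
subspaces $U+W$. Such a vector exists, since fewer than $|K|$ proper subspaces do not
cover $K^{2d}$. This gives a new component through $u$.

So $\sqrt n$ is also the exact order of magnitude of the dimension for translation planes
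over any infinite field. Over finite fields we do not know whether the partial spreads of
Theorem~\ref{t:upper} can be chosen so as to extend to spreads.
\end{remark}

\section{The dimension in terms of the size of the lines}\label{s:lines}

Let $k\ge3$. Call a sequence $(B_1,\ldots,B_b)$ of $k$-subsets of an $n$-set a
\textit{packing} if any two of its members share at most one point.

\begin{lemma}\label{l:packings}
If $b\binom k2\binom{n-2}{k-2}\le\frac12\binom nk$, then there are at least
$\left(\frac12\binom nk\right)^b$ packings of length $b$.
\end{lemma}

\begin{proof}
Choose the members one at a time. At each step at most $b\binom k2$ pairs are already
covered, and each of them lies in $\binom{n-2}{k-2}$ subsets of size $k$.
\end{proof}

\begin{theorem}\label{t:lines}
Let $d\ge1$ and $k\ge2$. The following statements are equivalent:
\begin{enumerate}[$(i)$]
\item $k\le d+1$;
\item every linear space whose lines have at most $k$ points embeds in a finite
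translation net of dimension at most $d$;
\item every linear space whose lines have at most $k$ points embeds in the projective
closure of a translation net of dimension at most $d$ over some field.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $(i)$, and consider such a linear space with $n$ points. Take the vectors $v_p$ to
be a basis of $K^n$, where $K$ is a finite field with $|K|\ge n^5$. The subspaces
$D_\ell$ have dimension $|\ell|-1\le\min\{d,n\}$. They pairwise meet trivially, since a
vector of $D_\ell\cap D_{\ell'}$ has at most one nonzero coordinate and has coordinate
sum zero. So Lemma~\ref{l:projection} gives $(ii)$. Clearly $(ii)$ implies $(iii)$.

It remains to show that $(iii)$ fails for $k=d+2$. Let $P$ be a set of $n$ points, with
$n$ large in terms of $d$, and put $b=\lfloor n^{3/2}\rfloor$. The hypothesis of
Lemma~\ref{l:packings} holds. We estimate the number of packings of length $b$ that
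determine a linear space having an embedding as in $(iii)$.

Given such an embedding, let $Z$ be the set of the points that are sent to infinity. If
$|Z|\ge2$, then $Z$ is the line that is sent to $\ell_\infty$. So $|Z|\le k$ in all
cases. Appending zero coordinates if necessary, regard the image of each $p\notin Z$ as a
vector $u_p\in K^{2d}$, and put $u_p=0$ for $p\in Z$. Let $M$ be the $(2d+1)\times n$
matrix with columns $(1,u_p)$.

The minors of $M$ are $n^{O(1)}$ integer polynomials in $2dn$ variables, of degree at
most $2d+1$, and Lemma~\ref{l:supports} applies to them with $c=(2d+1)!$. Here and below
the implied constants depend only on $d$. So the minors have $n^{O(n)}$ supports. The
support determines the rank of every set of columns, and hence all affine dependences
among the $u_p$.

Fix $Z$ and the support. For $T\subseteq P\setminus Z$, let $\overline T$ be the set of
all $p\notin Z$ such that $u_p$ lies in the affine span of $\{u_t\colon t\in T\}$. These
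sets are now determined. Let $B$ be a member of the packing that is disjoint from $Z$.
The $d+2$ vectors $u_p$, $p\in B$, lie on a line of the net, which is an affine subspace
of dimension at most $d$. So $B\subseteq\overline T$ for some $(k-1)$-subset $T$ of $B$.
That line of the net contains the image of no point outside $B$, and therefore
$B=\overline T$.

There are thus at most $\binom n{k-1}$ possibilities for a member disjoint from $Z$, and
at most $k\binom n{k-1}$ for a member meeting $Z$. Summing over $Z$ and the support, the
number of packings under consideration is at most
\[
n^{O(n)}\left((k+1)\binom n{k-1}\right)^b .
\]
By Lemma~\ref{l:packings}, their proportion among all packings is at most
\[
n^{O(n)}\left(\frac{2k(k+1)}{n-k+1}\right)^b,
\]
which tends to zero.
\end{proof}

\section{Semifield planes}\label{s:semi}

By Theorem~\ref{t:lines} and its proof, a linear space with lines of size at most three
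embeds in a translation net of dimension two and of polynomial order. The situation for
semifield planes is quite different.

Let $\mathcal T_n$ be the set of the linear spaces on a fixed $n$-set whose lines have
size at most three. For large $n$, Lemma~\ref{l:packings} applies with $k=3$ and
$b=\lfloor n^2/40\rfloor$. Forgetting the order of the triples, we obtain
\begin{equation}\label{eq:triples}
|\mathcal T_n|\ge\frac1{b!}\left(\frac12\binom n3\right)^b
\ge\left(\frac1{2b}\binom n3\right)^b\ge n^{\lfloor n^2/40\rfloor}.
\end{equation}

A \textit{semifield plane of dimension $d$ over $K$} is given by a $K$-bilinear
multiplication $*$ on $K^d$ without zero divisors. Its components are
$\{0\}\times K^d$ and the subspaces $\{(x,x*z)\colon x\in K^d\}$, $z\in K^d$. Every
finite semifield plane arises in this way, with $K$ the centre of the semifield.

\begin{theorem}\label{t:semifield}
The proportion of the members of $\mathcal T_n$ that embed in a semifield plane of
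dimension at most $n^{2/3}/7$ over some field tends to zero as $n\to\infty$. In
particular, almost all of them embed in no finite semifield plane of order at most
$2^{n^{2/3}/7}$.
\end{theorem}

\begin{proof}
Fix $d\le n^{2/3}/7$. As in the proof of Theorem~\ref{t:lines}, the set $Z$ of the points
sent to infinity has size at most three. The lines through any one point partition the
remaining points. So there are $n^{O(n)}$ possibilities for $Z$ together with all lines
meeting $Z$. The implied constants in this proof are absolute.

Write $(x_p,y_p)$ for the image of $p\notin Z$. For $a\in K^d$, let $L_a$ be the matrix
of $z\mapsto a*z$. It is invertible if $a\neq0$. Given distinct points
$p,p',p''\notin Z$, put
\[
a=x_{p'}-x_p,\quad u=y_{p'}-y_p,\qquad a'=x_{p''}-x_p,\quad u'=y_{p''}-y_p .
\]
If $a=0$ or $a'=0$, then the three points are collinear if and only if $a=a'=0$.
Otherwise they are collinear if and only if $L_a^{-1}u=L_{a'}^{-1}u'$, that is,
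\begin{equation}\label{eq:collinear}
\det(L_{a'})\adj(L_a)\,u-\det(L_a)\adj(L_{a'})\,u'=0 .
\end{equation}

Regard the $d^3$ structure constants of $*$ and the coordinates of the points as
variables. There are at most $d^3+2dn$ of them. Consider the system formed by the
coordinates of all differences $x_{p'}-x_p$ and of all left-hand sides of
\eqref{eq:collinear}. Its support determines the collinear triples outside $Z$.

This system has at most $2n^4$ polynomials, of degree at most $4d$. Each entry of $L_a$
is a sum of $2d$ quadratic monomials with coefficients $\pm1$, so
Lemma~\ref{l:supports} applies with $c=2(2d^2)^{2d}$. For large $n$ the number of
supports is therefore at most $n^{6(d^3+2dn)+O(1)}$.

Summing over $d$, the number of the members of $\mathcal T_n$ in question is at most
$n^{(6/343+o(1))n^2}$. Since $6/343<1/40$, the assertion follows from
\eqref{eq:triples}.
\end{proof}

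Finally we consider the planes used in \cite{CFMT}. Let $F=\F_{2^e}$, let
$K_1\subseteq\cdots\subseteq K_t\subseteq F$ be subfields with $[F:K_1]$ odd, and let
$T_i\colon F\to K_i$ be the trace. For $\omega_1,\ldots,\omega_t\in F$, the
multiplication
\begin{equation}\label{eq:KW}
x*y=xy^2+\sum_{i=1}^t\bigl(y\,T_i(\omega_ix)+\omega_i\,T_i(xy)\bigr)
\end{equation}
has no zero divisors \cite[Proposition 2.19]{KW}, cf.\ \cite[Lemma 2.9]{CFMT}. We call
the associated semifield plane a \textit{Kantor--Williams plane}.

\begin{proposition}\label{p:KW}
The proportion of the members of $\mathcal T_n$ that embed in a Kantor--Williams plane of
order at most $n^{n/81}$ tends to zero as $n\to\infty$.
\end{proposition}

\begin{proof}
Each summand in \eqref{eq:KW} is additive in $\omega_i$, so summands with the same field
can be merged. Hence we may assume that the $K_i$ are distinct, and then $t\le1+\log e$.
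The chain is determined by the set of the degrees of its members. So there are at most
$2^{e(2+\log e)}$ multiplications \eqref{eq:KW} on $F$.

A plane of order $2^e$ has at most $2^{2e+1}$ points, and an embedded linear space is
determined by the images of its points. Put $E=(n\log n)/81$. The number of the members
of $\mathcal T_n$ in question is at most
\[
\sum_{e\le E}2^{e(2+\log e)}\,2^{(2e+1)n}\le2^{(2+o(1))En}=n^{(2/81+o(1))n^2}.
\]
Since $2/81<1/40$, the assertion again follows from \eqref{eq:triples}.
\end{proof}

\begin{remark}
Let $\tau(n)$ be the least integer such that every linear space with $n$ points embeds in
a finite translation plane of order at most $\tau(n)$. By Corollary~\ref{c:order} and
\cite[Corollary 3.2]{CFMT}, for large $n$,
\[
2^{\sqrt n/21}\le\tau(n)\le2^{3^{n^2-1}} .
\]
Corollary~\ref{c:nets} shows that a lower bound of the form $2^{n^{1/2+\epsilon}}$ would
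have to use the completeness of the spread. It is an open problem whether $\log\tau(n)$
is bounded by a polynomial in $n$.
\end{remark}

\end{document}
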